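\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The gaussian square function estimate]{A short proof that gaussian conical square functions are controlled by non-tangential maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42B30}
\keywords{Gaussian measure, Ornstein-Uhlenbeck semigroup, conical square function, non-tangential maximal function, Caccioppoli inequality}

\begin{abstract}
Maas, van Neerven, and Portal proved that the conical square function of the Ornstein-Uhlenbeck semigroup is dominated in $L^1(\R^n;\g)$ by an averaged non-tangential maximal function. We derive this theorem from one application of Caccioppoli's inequality with an explicit cut-off function. No covering lemma, Hardy-Littlewood maximal theorem, or change of aperture is needed. The argument gives the estimate in $L^p(\R^n;\g)$ for all $0<p\le 2$.
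\end{abstract}

\maketitle

\section{Introduction}

The gaussian measure
$$d\g(x) = g(x)\,dx,\qquad g(x):=(2\pi)^{-n/2}\exp(-\tfrac12|x|^2),$$
is not doubling, and this is the main obstacle to a real variable theory of Hardy spaces for the Ornstein-Uhlenbeck operator
\begin{equation}\label{eq:L}
Lf = -\Delta f+x\cdot\nabla f = -g^{-1}\operatorname{div}(g\nabla f).
\end{equation}
Doubling does hold on \emph{admissible} balls $B(x,r)$, whose radius is at most a fixed multiple of
$$m(x):=\min\big\{1,\tfrac1{|x|}\big\}.$$
Mauceri and Meda \cite{MM} built an atomic Hardy space on this fact. Maas, van Neerven, and Portal \cite{MNP} then studied square functions and maximal functions over cones truncated at admissible heights, and showed that the former are dominated by the latter in $L^1(\R^n;\g)$. Their theorem is one half of Portal's identification \cite{P} of the maximal and the quadratic gaussian Hardy spaces.

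The proof in \cite{MNP}, which is the only one known to us, adapts the method of Fefferman and Stein \cite{FS} in the form given by Hofmann and Mayboroda \cite{HM}. Green's formula is applied on a family of regularised sawtooth domains over a set of points of density. The boundary terms produce six integrals, which are estimated by means of a gaussian Whitney covering lemma and a Caccioppoli inequality on cylinders. A weak type $(1,1)$ estimate for the admissible Hardy-Littlewood operator and a change of aperture theorem complete the argument.

The aim of this note is to prove the same theorem using only integration by parts and Fubini's theorem. From \cite{FS,MNP} we keep the plan of estimating the square function in $L^2$ on the set $F$ where the maximal function is at most $\sigma$. We replace Green's formula by a cut-off depending on $d(y,F)/t$. This device is known from elliptic problems: see Hofmann, Kenig, Mayboroda, and Pipher \cite{HKMP} and, closest to our situation, the work of Chen, Li, and Yan \cite[Section 5]{CLY} on Poisson integrals on a non-doubling manifold. Other simplifications of the euclidean argument can be found in \cite{C1,Me}.

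Two observations then dispose of the remaining machinery. First, the averages in the maximal function of \cite{MNP} reach beyond the cone over which the supremum is taken. They leave enough room for the cut-off, so the aperture never has to be changed. Second, a single function describes the bottom, the sides, and the admissible top of the sawtooth domain. The resulting error term lives on a layer which meets every vertical line in a set of bounded $\frac{dt}{t}$-measure, and on this layer the averages are controlled both by $\sigma$ and by the maximal function at the foot of the line. One estimate therefore replaces the six of \cite{MNP}, and no covering is required.

We turn to the precise statement, with the definitions of \cite{MNP}. For $a>0$ and $x\in\R^n$, the \emph{admissible cone} with vertex $x$ is
$$\Gamma_x^a(\g):=\big\{(y,t)\in\R^n\times(0,\infty)\colon |y-x|<t<am(x)\big\}.$$
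The \emph{conical square function} and the \emph{non-tangential maximal function} of $u\in C_{\rm c}(\R^n)$ are
\begin{align*}
S_au(x)&:=\Big(\int_{\Gamma_x^a(\g)}\frac1{\g(B(y,t))}|t\nabla e^{-t^2L}u(y)|^2\,d\g(y)\,\frac{dt}{t}\Big)^{\frac12},\\
T_a^*u(x)&:=\sup_{(y,t)\in\Gamma_x^a(\g)}\Big(\frac1{\g(B(y,t))}\int_{B(y,t)}|e^{-t^2L}u(z)|^2\,d\g(z)\Big)^{\frac12}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $a>0$, and put $b:=a(1+2a)$ and $a':=2b(1+4b)$. For all $u\in C_{\rm c}(\R^n)$ and $\sigma>0$ we have
\begin{equation}\label{eq:trunc}
\int_{\R^n}\min\{S_au,\sigma\}^2\,d\g\lesssim\int_{\R^n}\min\{T_{a'}^*u,\sigma\}^2\,d\g,
\end{equation}
and consequently
\begin{equation}\label{eq:main}
\|S_au\|_{L^1(\R^n;\g)}\lesssim\|T_{a'}^*u\|_{L^1(\R^n;\g)}.
\end{equation}
The implied constants depend only on $a$ and $n$.
\end{theorem}

Estimate \eqref{eq:main} is \cite[Theorem 1.1]{MNP}. Estimate \eqref{eq:trunc} is a distribution inequality of Fefferman-Stein type, written in the form used in \cite{C2,LLWW}.

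From now on $a$, $b$, $a'$, and $u$ are as in the theorem. Unless stated otherwise, implied constants depend only on $a$ and $n$. We write $H:=\R^n\times(0,\infty)$, and $\nabla$ is the gradient in the space variable. The only fact about the semigroup that we use is a standard consequence of Mehler's formula: the function $v(y,t):=e^{-t^2L}u(y)$ is smooth on $H$ and satisfies
\begin{equation}\label{eq:heat}
\partial_tv=-2tLv.
\end{equation}

\section{An averaging lemma}

This section shows that $T_{a'}^*u(x)$ controls the averages of $|v|^2$ throughout a cone of aperture $\frac32$. We first record two familiar properties of admissible balls (cf.\ \cite{MNP,MM}), together with their proof.

\begin{lemma}\label{lem:adm}
Let $c>0$. If $0<t<cm(x)$ and $|x-y|\le 2t$, then
\begin{enumerate}
\item[\rm(i)] $t<c(1+2c)m(y)$;
\item[\rm(ii)] $g(y)\eqsim g(x)$, with constants depending only on $c$.
\end{enumerate}
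\end{lemma}

\begin{proof}
The condition $t<cm(x)$ says that $t<c$ and $t|x|<c$. Hence $t|y|\le t|x|+2t^2<c(1+2c)$, which gives (i). Part (ii) follows from
$$\big||x|^2-|y|^2\big|\le 2t(|x|+|y|)<4c(1+c).$$
\end{proof}

For $(y,t)\in H$ we define the Lebesgue average
$$A(y,t):=\frac1{t^n}\int_{B(y,t/4)}|v(z,t)|^2\,dz.$$

\begin{lemma}\label{lem:average}
If $0<t<a'm(x)$ and $|x-y|<\frac32t$, then $A(y,t)\lesssim T_{a'}^*u(x)^2$.
\end{lemma}

\begin{proof}
The midpoint $w:=\frac12(x+y)$ is at distance less than $\frac34t$ from both $x$ and $y$. Therefore $(w,t)\in\Gamma_x^{a'}(\g)$ and $B(y,\frac14t)\subseteq B(w,t)\subseteq B(x,2t)$. By Lemma \ref{lem:adm}(ii) we have $g\eqsim g(x)$ on $B(w,t)$, so
$$A(y,t)\lesssim\frac1{\g(B(w,t))}\int_{B(w,t)}|v(z,t)|^2\,d\g(z)\le T_{a'}^*u(x)^2.$$
\end{proof}

\section{A cut-off function for admissible cones}\label{sec:cutoff}

Given a non-empty set $F\subseteq\R^n$ and $\e>0$, put $\rho(y):=\max\{d(y,F),\e\}$ and
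$$h(y,t):=\max\Big\{\frac{\rho(y)}{t},\,\frac{t}{bm(y)}\Big\},\qquad (y,t)\in H.$$
Thus $\{h\le1\}$ is the truncated sawtooth domain $\{\rho(y)\le t\le bm(y)\}$. We define a cut-off function, its transition layer, and a slightly thicker layer by
$$\eta:=\min\{1,(5-4h)^+\},\qquad E:=\{1\le h\le\tfrac54\},\qquad E':=\{\tfrac34<h<\tfrac32\}.$$
Note that $E\subseteq E'$ and that
\begin{equation}\label{eq:layer}
d(y,F)<\tfrac32t\quad\text{and}\quad t<2bm(y)\le 2b\qquad\text{for all }(y,t)\in E'.
\end{equation}

\begin{lemma}\label{lem:cutoff}
With $\delta:=\frac1{4(1+4b)}$, the following assertions hold:
\begin{enumerate}
\item[\rm(i)] $\eta$ is Lipschitz, has compact support in $H$, and satisfies $|\nabla\eta|+|\partial_t\eta|\lesssim t^{-1}1_E$ almost everywhere;
\item[\rm(ii)] if $(z,t)\in E$ and $|y-z|<\delta t$, then $(y,t)\in E'$;
\item[\rm(iii)] $\displaystyle\int_0^\infty 1_{E'}(y,t)\,\frac{dt}{t}\le 2\log2$ for every $y\in\R^n$.
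\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\rho$ and $1/m=\max\{1,|\cdot|\}$ are $1$-Lipschitz. Hence $h$ is locally Lipschitz on $H$, and for $0<t<2b$,
\begin{equation}\label{eq:lip}
|h(y,t)-h(z,t)|\le\Big(\frac1t+\frac tb\Big)|y-z|\le\frac{|y-z|}{4\delta t}.
\end{equation}

(i) The function $\eta$ vanishes outside $\{\frac45\e\le t\le\frac54bm(y)\}$, which is a compact subset of $H$ since $m(y)\to0$ as $|y|\to\infty$. It is a $4$-Lipschitz function of $h$ and is locally constant outside $E$. Almost everywhere on $E$ we have $|\nabla h|\le 1/(4\delta t)$ by \eqref{eq:layer} and \eqref{eq:lip}, and $|\partial_th|\le h/t\le 5/(4t)$ because $h(y,\cdot)$ is the maximum of a multiple of $t^{-1}$ and a multiple of $t$.

(ii) By \eqref{eq:layer} and \eqref{eq:lip}, $|h(y,t)-h(z,t)|<\frac14$.

(iii) If $(y,t)\in E'$, then $\rho(y)/t$ or $t/(bm(y))$ lies in $(\frac34,\frac32)$. For fixed $y$, each alternative confines $t$ to an interval of the form $(s,2s)$.
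\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The equation \eqref{eq:heat} enters only through Caccioppoli's classical computation. In \cite[Lemma 4.1]{MNP} a version of it is carried out on cylinders; here we leave the cut-off function arbitrary.

\begin{lemma}\label{lem:caccio}
For every real-valued Lipschitz function $\eta$ with compact support in $H$,
$$\int_H t\eta^2|\nabla v|^2\,d\g\,dt\le\int_H|v|^2\big(\eta\,\partial_t\eta+4t|\nabla\eta|^2\big)\,d\g\,dt.$$
\end{lemma}

\begin{proof}
It is enough to treat real $v$, since the inequalities for $\operatorname{Re}v$ and $\operatorname{Im}v$ can be added. We integrate by parts in $t$, insert \eqref{eq:heat}, and integrate by parts in the space variable using \eqref{eq:L}:
\begin{align*}
\int_H v^2\eta\,\partial_t\eta\,d\g\,dt
&=-\int_H\eta^2v\,\partial_tv\,d\g\,dt\\
&=\int_H 2t\,\eta^2v\,Lv\,d\g\,dt
=\int_H 2t\,\nabla(\eta^2v)\cdot\nabla v\,d\g\,dt.
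\end{align*}
The lemma now follows from
\begin{align*}
2\nabla(\eta^2v)\cdot\nabla v&=\eta^2|\nabla v|^2+|\eta\nabla v+2v\nabla\eta|^2-4v^2|\nabla\eta|^2\\
&\ge\eta^2|\nabla v|^2-4v^2|\nabla\eta|^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $N:=T_{a'}^*u$, fix $\sigma>0$, and let $F:=\{N\le\sigma\}$. This set is closed, because for fixed $(y,t)$ the condition $(y,t)\in\Gamma_x^{a'}(\g)$ is open in $x$. Outside $F$ we have $\min\{S_au,\sigma\}\le\sigma=\min\{N,\sigma\}$. To obtain \eqref{eq:trunc} it therefore suffices to show that
\begin{equation}\label{eq:goal}
\int_F(S_au)^2\,d\g\lesssim\int_{\R^n}\min\{N,\sigma\}^2\,d\g,
\end{equation}
and we may assume that $F$ is non-empty. Fix $\e>0$, let $\rho$, $\eta$, $E$, $E'$ be as in Section \ref{sec:cutoff}, and let $S_a^\e u$ be defined like $S_au$ with the integration restricted to $t>\e$.

\smallskip
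{\em Step 1} -- Suppose that $x\in F$, $(y,t)\in\Gamma_x^a(\g)$, and $t>\e$. Then $x\in B(y,t)$ and $\rho(y)<t$, while $t<bm(y)$ by Lemma \ref{lem:adm}(i). In particular $\eta(y,t)=1$. Fubini's theorem, Lemma \ref{lem:caccio}, and Lemma \ref{lem:cutoff}(i) give
\begin{align*}
\int_F(S_a^\e u)^2\,d\g
&\le\int_H\frac{\g(F\cap B(y,t))}{\g(B(y,t))}\,t\,\eta(y,t)^2|\nabla v(y,t)|^2\,d\g(y)\,dt\\
&\le\int_Ht\eta^2|\nabla v|^2\,d\g\,dt
\lesssim\int_E|v(z,t)|^2\,d\g(z)\,\frac{dt}{t}.
\end{align*}

{\em Step 2} -- Next we replace $|v|^2$ by its averages. For $(z,t)\in E$, \eqref{eq:layer} and Lemma \ref{lem:adm}(ii) yield $g(z)\lesssim t^{-n}\g(B(z,\delta t))$. By Fubini's theorem, Lemma \ref{lem:cutoff}(ii), and the inequality $\delta\le\frac14$,
\begin{align*}
\int_E|v(z,t)|^2\,d\g(z)\,\frac{dt}{t}
&\lesssim\int_E\int_{B(z,\delta t)}\frac{|v(z,t)|^2}{t^n}\,d\g(y)\,dz\,\frac{dt}{t}\\
&\le\int_{E'}A(y,t)\,d\g(y)\,\frac{dt}{t}.
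\end{align*}

{\em Step 3} -- Let $(y,t)\in E'$. By \eqref{eq:layer} we have $t<2bm(y)\le a'm(y)$, and there is a point $x\in F$ with $|x-y|<\frac32t$. Lemma \ref{lem:adm}(i), with $c=2b$ and the roles of $x$ and $y$ exchanged, shows that $t<a'm(x)$ as well. We may thus apply Lemma \ref{lem:average} once with vertex $y$ and once with vertex $x$, and find
$$A(y,t)\lesssim\min\{N(y),N(x)\}^2\le\min\{N(y),\sigma\}^2.$$
The right-hand side does not depend on $t$, so Lemma \ref{lem:cutoff}(iii) gives
$$\int_{E'}A(y,t)\,d\g(y)\,\frac{dt}{t}\lesssim\int_{\R^n}\min\{N,\sigma\}^2\,d\g.$$

The constants in these three steps depend only on $a$ and $n$. Letting $\e\downarrow0$, we obtain \eqref{eq:goal} by monotone convergence, and with it \eqref{eq:trunc}. Finally, since
$$\int_0^\infty\min\{s,\sigma\}^2\,\frac{d\sigma}{\sigma^2}=2s,\qquad 0\le s\le\infty,$$
integrating \eqref{eq:trunc} against $\sigma^{-2}\,d\sigma$ gives \eqref{eq:main}.
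\end{proof}

\begin{remark}
For $0<p<2$ one has $\int_0^\infty\min\{s,\sigma\}^2\sigma^{p-3}\,d\sigma=\frac{2}{p(2-p)}s^p$. Hence \eqref{eq:trunc} also implies
$$\int_{\R^n}(S_au)^p\,d\g\lesssim\int_{\R^n}(T_{a'}^*u)^p\,d\g,$$
with a constant independent of $p$. The case $p=2$ follows by letting $\sigma\to\infty$ in \eqref{eq:trunc}.
\end{remark}

\begin{remark}
The restriction to admissible heights is what makes the support of $\eta$ compact. For this reason the proof uses neither the boundary values of $v$ nor its behaviour at infinity. Theorem \ref{thm:main} therefore remains true when $e^{-t^2L}u$ is replaced by an arbitrary smooth solution of \eqref{eq:heat} on $H$.
\end{remark}

\end{document}
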